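\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hoi}{\mathopen]0,1]}

\title[Singular supports and generating functions]{A generating function proof that singular supports are $\gamma$-coisotropic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

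\section{Introduction}

The spectral norm $\gamma$ of a compactly supported Hamiltonian map of $\R^{2n}$ goes back to \cite{Vit92}, where it is obtained as the difference of two min-max values of a generating function. Floer-theoretic versions on other manifolds came later (see \cite{Sch, FS}). In \cite{Vit22}, Viterbo calls a closed set $\gamma$-coisotropic when, near each of its points, it cannot be pushed off a ball by Hamiltonian maps of arbitrarily small norm (see Definition~\ref{def:coiso}). Usher \cite{Ush} had studied the analogous condition for the Hofer norm.

On the side of sheaves, the basic constraint on a singular support is the involutivity theorem of Kashiwara and Schapira, in which coisotropy is expressed through tangent cones.

\begin{thm}[\cite{KS}, Theorem 6.5.4]\label{thm:KS}
For every manifold $N$ and every $\F\in D^b(N)$, the set $SS(\F)$ is involutive.
\end{thm}

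Guillermou and Viterbo showed that $\gamma$-coisotropic sets are involutive, and strengthened Theorem~\ref{thm:KS} as follows.

\begin{thm}[\cite{GV}, Theorem 1.2]\label{thm:main}
For every manifold $N$ and every $\F\in D^b(N)$, the set $SS(\F)$ is $\gamma$-coisotropic at each of its points.
\end{thm}

Theirs is the only earlier proof we know of. It quantizes Hamiltonian maps by the kernels of \cite{GKS}, identifies $\gamma$ with an interleaving distance between kernels, turns limits for this distance into homotopy colimits, and bounds the singular support of such colimits. Our purpose is to give a short proof in which none of these four steps occurs. Theorem~\ref{thm:main} is local, and follows at once from

\begin{thm}\label{thm:local}
Let $\F\in D^b(\R^n)$ have compact support and let $B\subset T^*\R^n$ be an open set meeting $SS(\F)$. There exists $\delta>0$ such that
$$\varphi(SS(\F))\cap B\neq\emptyset$$
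for every $\varphi\in\Ham_c(T^*\R^n)$ with $\gamma(\varphi)<\delta$.
\end{thm}

We find the intersection point as a critical point of one explicit function. From $\F$ and $B$ alone we build a function $g$ whose superlevel sets carry a cohomology class, with coefficients in a sheaf, that survives over an interval of length $\delta$. Adding to $g$ a function $S$ with $\gamma(S)<\delta$ cannot destroy this class, so $g+S$ has a critical point relative to the sheaf. When $S$ generates a suitable conjugate of $\varphi$, the critical point equations say that $\varphi$ sends a point of $SS(\F)$ into $B$. The only microlocal tools are the Morse lemma and the bound for an external product, both from \cite{KS}.

\begin{rem}
Several ideas are borrowed. Lemma~\ref{lem:bump} is a variant of the test of the singular support by lenses in \cite[\S3]{GV}. Bounding the Hofer displacement energy from below by the lifetime of a sheaf-theoretic class is due to Asano and Ike \cite{AI20}, after Tamarkin \cite{Tam}; Chiu \cite{Chiu} did this for the displacement of a singular support from an open set. The principle that a shift by more than $\gamma$ factors through the perturbed object appears in the work of Kislev and Shelukhin \cite{KiSh}, and for sheaves in \cite[\S6.2]{GV} and \cite{AI24}. Here we read this factorization directly on a generating function (Section~\ref{sec:perturb}), and combine it with a test function which makes it unnecessary to let $\varphi$ act on sheaves (Section~\ref{sec:proof}).
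\end{rem}

\section{Notation and comments}\label{sec:notation}

We fix a field $k$, used both for sheaves and for spectral invariants, and follow the notation of \cite{KS}. Thus $D^b(N)$ is the bounded derived category of sheaves of $k$-vector spaces on $N$, and $k_A$ is the constant sheaf on a locally closed set $A$, extended by zero. Inside a cohomology group, the restriction of a sheaf, or its pull-back by a projection, is denoted by the same letter. The group $\Ham_c(U)$ consists of the time-one maps of Hamiltonians compactly supported in $U$.

Besides base change, the projection formula and Poincar\'e--Verdier duality, we use three standard facts of sheaf cohomology. In the first two, $h$ is a continuous real function on a manifold.
\begin{itemize}
\item[(a)] $H^*_c(\{h>t\};\F)=\varinjlim_{\delta>0}H^*_c(\{h>t+\delta\};\F)$.
\item[(b)] For $C_j=\{h\leq -1/j\}$ there is Milnor's natural exact sequence
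$$0\to {\varprojlim_j}^1 H^{i-1}(C_j;\F)\to H^i(\{h<0\};\F)\to\varprojlim_j H^i(C_j;\F)\to0 .$$
(The $C_j$ alternate with the open sets $\{h<-1/j\}$, which exhaust $\{h<0\}$.)
\item[(c)] Let $Y$ be locally closed in a manifold, let $O\subset Y\times\R^l$ be open with convex fibres over $Y$, and let $U\subset Y$ be its projection. For $\F\in D^b(Y)$, integration along the fibres is an isomorphism $H_c^{*+l}(O;\F)\simeq H^*_c(U;\F)$, compatible with inclusions of such sets $O$.
\end{itemize}

\section{Testing the singular support}

For $\F\in D^b(N)$, the singular support $SS(\F)\subset T^*N$ is the closure of the set of points $(x_0,df(x_0))$, where $f$ is a function on $N$ such that
\begin{equation}\label{eq:test}
f(x_0)=0,\qquad (R\Gamma_{\{f\geq0\}}\F)_{x_0}\neq0 .
\end{equation}
The covector $df(x_0)$ may vanish, and it is enough to use $C^\infty$ functions (\cite[Prop.~5.1.1]{KS}). If $Z$ is a closed domain with smooth boundary, $SS(k_Z)$ is made of the zero covectors over $Z$ and the inward conormals along $\partial Z$. For the half-open interval we have
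\begin{equation}\label{eq:interval}
SS(k_{\hoi})\subset\{(s,\lambda\,ds)\mid 0\leq s\leq1,\ \lambda\leq0\},\qquad H_c^*(\hoi;k)=0 .
\end{equation}
We shall need the inclusion (\cite[Prop.~5.4.1]{KS})
\begin{equation}\label{eq:box}
SS(\F\boxtimes\G)\subset SS(\F)\times SS(\G)
\end{equation}
and the following case of the microlocal Morse lemma.

\begin{prop}[\cite{KS}, Corollary 5.4.19]\label{prop:morse}
Let $X$ be a manifold, $\G\in D^b(X)$, and let $W\colon X\to\R$ be a smooth function, proper on $\supp(\G)$. If the graph of $dW$ does not meet $SS(\G)$, then
$$H^*(\{W<b\};\G)\to H^*(\{W\leq a\};\G)$$
is an isomorphism for all $a<b$.
\end{prop}

In this situation, if $W$ is bounded above on $\supp(\G)$, taking $b$ large gives $H_c^*(\{W>a\};\G)=0$ for all $a$. If $W$ is bounded below on $\supp(\G)$, we get $H^*(\{W\leq a\};\G)=0$ for all $a$.

We now convert \eqref{eq:test} into a property that is stable under perturbation. First, digging a small well in $f$ at $x_0$ changes the cohomology of some superlevel set.

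\begin{lem}\label{lem:bump}
Let $\F\in D^b(N)$ have compact support and let $f,x_0$ satisfy \eqref{eq:test}. Then $x_0$ has an open neighbourhood $V$ with the following property. For any continuous $\beta\geq0$ vanishing outside $V$ and with $\beta(x_0)>0$, there is a $t$ such that
$$H_c^*(\{f-\beta>t\};\F)\to H^*_c(\{f>t\};\F)$$
is not an isomorphism.
\end{lem}

\begin{proof}
Choose $V$ and a class $\alpha\in H^*_{\{f\geq0\}}(V;\F)$ with non-zero germ at $x_0$. Suppose that for some $\beta$ the map is an isomorphism for all $t$. Pass to the complements, using the long exact sequences and the compactness of $\supp(\F)$: the restrictions
$$H^*(\{f-\beta\leq t\};\F)\to H^*(\{f\leq t\};\F)$$
are isomorphisms. By (b), so is $H^*(\{f<\beta\};\F)\to H^*(\{f<0\};\F)$. This means that $H^*_{\{f\geq0\}}(\{f<\beta\};\F)=0$. As $\{0\leq f<\beta\}\subset V$, excision gives $H^*_{\{f\geq0\}}(V\cap\{f<\beta\};\F)=0$. But $V\cap\{f<\beta\}$ is a neighbourhood of $x_0$, so $\alpha$ restricts to a non-zero class of this group.
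\end{proof}

Next, one extra variable turns the difference between two functions into a class of positive lifetime for a single function.

\begin{defn}
Let $\G\in D^b(X)$, let $g\colon X\to\R$ be continuous and let $\delta>0$. The pair $(\G,g)$ is {\bf $\delta$-persistent} if, for some $t$, the map
$$H_c^*(\{g>t+\delta\};\G)\to H^*_c(\{g>t\};\G)$$
is non-zero.
\end{defn}

\begin{lem}\label{lem:cone}
Let $Y$ be a manifold, $\F\in D^b(Y)$, and let $g_1\leq g_0$ be continuous functions on $Y$. Assume that, for some $t$, the map
$$H_c^*(\{g_1>t\};\F)\to H_c^*(\{g_0>t\};\F)$$
is not an isomorphism. Then there is a $\delta>0$ such that
$$\G=\F\boxtimes k_{\hoi},\qquad g=(1-s)g_0+sg_1+\delta(s-1)$$
form a $\delta$-persistent pair on $Y\times\R$, where $s$ is the coordinate on $\R$.
\end{lem}

\begin{proof}
Set $O_i=\{g_i>t\}$ and $\tilde g=(1-s)g_0+sg_1$. The set $\{\tilde g>t,\ 0<s\leq1\}$ lies over $O_0$. Its part over $O_1$ is $O_1\times\hoi$, which has no compactly supported cohomology with coefficients in $\F$. The remaining part is open in $(O_0\setminus O_1)\times\R$, and its fibres are non-empty intervals. By (c) and the hypothesis,
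$$H_c^{*+1}(\{\tilde g>t\};\G)\simeq H_c^*(O_0\setminus O_1;\F)\neq0 .$$
By (a), the map $H_c^*(\{\tilde g>t+2\delta\};\G)\to H_c^*(\{\tilde g>t\};\G)$ is non-zero for some $\delta>0$. We conclude by noting that, on $Y\times[0,1]$,
\[
\{\tilde g>t+2\delta\}\subset\{g>t+\delta\}\subset\{g>t\}\subset\{\tilde g>t\}.\qedhere
\]
\end{proof}

\section{Reminders on spectral invariants}

The material of the first two subsections is classical. It comes from \cite{Sik,Vit92,The}; see \cite[\S5.1.1]{HLS} for a summary.

\subsection{Functions quadratic at infinity}

Let $M$ be a closed connected oriented manifold, with orientation class $\mu\in H^{\dim M}(M;k)$. A smooth function $S\colon M\times\R^m\to\R$ is {\it quadratic at infinity} if, for $|\xi|$ large,
\begin{equation}\label{eq:quad}
S(\cdot,\xi)=|\xi_+|^2-|\xi_-|^2,\qquad \xi=(\xi_+,\xi_-)\in\R^{m-d}\times\R^d .
\end{equation}
Write $S^c=\{S\leq c\}$, and $S^{-\infty}$ for $S^c$ with $c\ll0$. Let $T\in H^d(M\times\R^m,S^{-\infty})$ be the Thom class. For $0\neq\alpha\in H^*(M;k)$ one sets
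$$c(\alpha,S)=\inf\{c\mid T\cup\alpha\neq0\text{ in }H^*(S^c,S^{-\infty})\},$$
and $c_-(S)=c(1,S)$, $c_+(S)=c(\mu,S)$, $\gamma(S)=c_+(S)-c_-(S)$.

\subsection{The norm of a Hamiltonian map}

Let $\varphi\in\Ham_c(T^*\R^n)$. The Lagrangian
$$\{(x,p';\,p-p',\,x'-x)\mid\varphi(x,p)=(x',p')\}\subset T^*\R^{2n}$$
is the zero section outside a compact set, so it closes up over the sphere $M=\R^{2n}\cup\{\infty\}$. The result has a generating function $S\colon M\times\R^m\to\R$, quadratic at infinity. In particular, for $(x,y)\in\R^{2n}$,
\begin{equation}\label{eq:gf}
\partial_\xi S(x,y,\xi)=0\quad\Longrightarrow\quad\varphi(x,\,y+\partial_xS)=(x+\partial_yS,\,y).
\end{equation}
The number $\gamma(\varphi)=\gamma(S)$ does not depend on the choice of $S$, and
\begin{equation}\label{eq:conj}
\gamma(\sigma\varphi\sigma^{-1})=\gamma(\varphi)
\end{equation}
for $\sigma\in\Ham_c(T^*\R^n)$. The same holds for the time-one map $\sigma$ of any complete Hamiltonian flow, since it agrees on a given compact set with an element of $\Ham_c(T^*\R^n)$.

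\subsection{\texorpdfstring{$\gamma$}{gamma}-coisotropic sets}

\begin{defn}[\cite{Vit22,GV}]\label{def:coiso}
A set $\Lambda\subset T^*N$ is {\bf $\gamma$-coisotropic at} $z\in\Lambda$ if there is an $\varepsilon>0$ such that, for every $0<\eta<\varepsilon$,
$$\inf\{\gamma(\varphi)\mid\varphi\in\Ham_c(B(z,\varepsilon)),\ \varphi(\Lambda)\cap B(z,\eta)=\emptyset\}>0 .$$
\end{defn}

Only maps supported in a small ball occur here. Their norm is the one just defined, read in a Darboux chart; we use the chart given by local coordinates on $N$.

\begin{rem}\label{rem:defs}
This is the first of the two definitions of $\gamma$ in \cite[\S5.2]{GV}. The second one is phrased in terms of sheaf kernels. For maps supported in a small ball, they are shown there to agree with each other and with the Floer-theoretic norm. We neither use nor reprove these comparisons. So that nothing depends on which of the two definitions the reader prefers, Appendix~\ref{app} proves the theorem directly for the second one as well.
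\end{rem}

\section{Adding a function with small \texorpdfstring{$\gamma$}{gamma}}\label{sec:perturb}

Let $S\colon M\times\R^m\to\R$ be quadratic at infinity. Choose $R>0$ so that \eqref{eq:quad} holds for $|\xi|\geq R/2$, and set
$$Z=\{\xi\in\R^m\mid|\xi_+|\leq R\}.$$
Then $R\Gamma_c(Z;k)\simeq k[-d]$, and the sets $\{S\geq c\}\cap(M\times Z)$ are compact. For a manifold $X$ and an open subset $O$ of $X\times Z$, the inclusion of $O$ induces a morphism
$$e_O\colon\ \A_O:=R\pi_!\,k_O[d]\longrightarrow R\pi_!\,k_{X\times Z}[d]\simeq k_X,$$
where $\pi\colon X\times Z\to X$ is the projection. This construction commutes with base change, and $e_{O'}$ factors through $e_O$ if $O'\subset O$. For $X=M$ and $O=\{S>c\}\cap(M\times Z)$ we write it $e_c\colon\A_c\to k_M$.

\begin{lem}\label{lem:split}
If $a<c_-(S)$, then $e_a$ has a right inverse. If $b>c_+(S)$, then $e_b=0$.
\end{lem}

\begin{proof}
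Retracting $\xi_+$ radially onto the ball of radius $R$ does not increase $S$. With the compactness noted above, this gives
$$H^{*+d}(M\times\R^m,S^c)\simeq H_c^{*+d}(\{S>c\}\cap(M\times Z))=H^*(M;\A_c).$$
For $c\ll0$, the map $H^*(M;e_c)$ becomes the inverse of the Thom isomorphism. By the exact sequence of the triple $(M\times\R^m,S^c,S^{-\infty})$, a class $\alpha\neq0$ is therefore in the image of $H^*(M;e_c)$ if $c<c(\alpha,S)$, and is not if $c>c(\alpha,S)$.

A preimage of $1$ in $H^0(M;\A_a)=\Hom(k_M,\A_a)$ is a right inverse of $e_a$. Next, let $r=\dim M$. Since $H^r(M;k)$ is the line spanned by $\mu$, we have $H^r(M;e_b)=0$. By Poincar\'e--Verdier duality, the map
$$\Hom(\A_b,k_M)\to\Hom_k\big(H^r(M;\A_b),H^r(M;k)\big)$$
is bijective. Hence $e_b=0$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $X$ be a manifold, $\G\in D^b(X)$, and let $g\colon X\to\R$, $h\colon X\to M$ be smooth maps. Assume that $\{g\geq c\}\cap\supp(\G)$ is compact for all $c$, that $(\G,g)$ is $\delta$-persistent, and that $\gamma(S)<\delta$. Set
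$$W(w,\xi)=g(w)+S(h(w),\xi).$$
Then there is a point $(w,\xi)$ at which $\partial_\xi W=0$ and $(w,\partial_wW)\in SS(\G)$.
\end{prop}

\begin{proof}
Choose $a<c_-(S)$ and $b>c_+(S)$ with $b-a=\delta$. With $t$ as in the definition of $\delta$-persistence, set
$$U'=\{g>t+\delta\},\quad U=\{g>t\},\quad O=\{W>t+b\}\cap(X\times Z).$$
We claim that the inclusion $k_{U'}\to k_U$ factors through $\A_O$.

Over $U'$, the set $O$ contains all $(w,\xi)\in U'\times Z$ with $S(h(w),\xi)>a$. So $h^{-1}e_a$ factors through $e_O$ there, and $e_O|_{U'}$ has a right inverse by Lemma~\ref{lem:split}. By adjunction we get $u\colon k_{U'}\to\A_O$ such that $e_O\circ u$ is the inclusion $k_{U'}\to k_X$.

Over the closed set $X\setminus U$, all points of $O$ satisfy $S(h(w),\xi)>b$. So $e_O$ factors through $h^{-1}e_b=0$ there. By adjunction the composition $\A_O\to k_X\to k_{X\setminus U}$ vanishes, hence $e_O$ lifts to a morphism $v\colon\A_O\to k_U$.

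Now $v\circ u\colon k_{U'}\to k_U$ is a morphism of ordinary sheaves which commutes with their inclusions in $k_X$. It is thus the inclusion, as claimed.

Apply $H_c^*(X;\G\otimes-)$ to this factorization. The composite map is non-zero by hypothesis, so the middle term is non-zero. By the projection formula, this says
$$H_c^*(\{W>t+b\};\G\boxtimes k_Z)\neq0 .$$
On $\supp(\G)\times Z$ both summands of $W$ are bounded above, so the sets $\{W\geq c\}$ are compact there. By Proposition~\ref{prop:morse} and \eqref{eq:box}, the graph of $dW$ meets $SS(\G)\times SS(k_Z)$ over some point $(w,\xi)$. We cannot have $\xi\in\partial Z$, because there $\partial_{\xi_+}W=2\xi_+$ points outwards. So $\xi$ is interior to $Z$, and $\partial_\xi W=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(i) {\it Choice of $\delta$.} Since $B$ is open and meets $SS(\F)$, there are a smooth function $f$ and a point $x_0$ satisfying \eqref{eq:test}, with $(x_0,df(x_0))\in B$. Let $V$ be given by Lemma~\ref{lem:bump}. The map
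$$\sigma(x,p)=(x,\,p+x-df(x))$$
is the time-one map of a complete Hamiltonian flow, and $\sigma(B)$ is a neighbourhood of $(x_0,x_0)$. Take a smooth $\chi\geq0$, compactly supported in $V$, with $\chi(x_0)>0$, with Hessian of norm at most $1$, and such that
\begin{equation}\label{eq:chi}
(y+s\,d\chi(y),\,y)\in\sigma(B)\qquad\text{for } y\in\supp(\chi),\ 0\leq s\leq1 .
\end{equation}
A small multiple of a bump function with small support will do. On $\R^n\times\R^n$ set
$$g_0(x,y)=f(x)-\tfrac12|x-y|^2,\qquad g_1(x,y)=g_0(x,y)-\chi(y).$$
Both functions are concave in $y$. Their maxima over $y$ are $f(x)$ and $f(x)-\beta(x)$, where
$$\beta(x)=\min_y\big(\tfrac12|x-y|^2+\chi(y)\big).$$
The function $\beta$ is continuous, $0\leq\beta\leq\chi$ and $\beta(x_0)>0$. By (c), the map $H_c^*(\{g_1>t\};\F)\to H_c^*(\{g_0>t\};\F)$ is that of Lemma~\ref{lem:bump}, shifted in degree, so for some $t$ it is not an isomorphism. Lemma~\ref{lem:cone} then gives $\delta>0$ such that
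$$\G=\F\boxtimes k_{\R^n}\boxtimes k_{\hoi},\qquad g=f(x)-\tfrac12|x-y|^2-s\chi(y)+\delta(s-1)$$
form a $\delta$-persistent pair on $X=\R^n\times\R^n\times\R$. The sets $\{g\geq c\}\cap\supp(\G)$ are compact, because $\supp(\F)$ is.

\medskip\noindent
(ii) {\it The intersection point.} Let $\gamma(\varphi)<\delta$, and let $S$ be a generating function of $\sigma\varphi\sigma^{-1}$. By \eqref{eq:conj} we have $\gamma(S)<\delta$. Apply Proposition~\ref{prop:crit} with $h(x,y,s)=(x,y)$, that is, to
$$W=f(x)-\tfrac12|x-y|^2-s\chi(y)+\delta(s-1)+S(x,y,\xi).$$
In view of \eqref{eq:interval} and \eqref{eq:box}, we obtain $(x,y,s,\xi)$ with $0\leq s\leq1$, $\partial_\xi S=0$, and
\begin{align*}
z:=(x,\partial_xW)&=(x,\,df(x)-x+y+\partial_xS)\in SS(\F),\\
\partial_yW&=x-y-s\,d\chi(y)+\partial_yS=0,\\
\partial_sW&=\delta-\chi(y)\leq0 .
\end{align*}
The first line gives $\sigma(z)=(x,y+\partial_xS)$. By \eqref{eq:gf}, applied to $\sigma\varphi\sigma^{-1}$, and the second line,
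$$\sigma(\varphi(z))=(x+\partial_yS,\,y)=(y+s\,d\chi(y),\,y).$$
The third line shows that $y\in\supp(\chi)$. Hence $\varphi(z)\in B$ by \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z\in SS(\F)$. Choose a chart $\R^n\subset N$ around the base point of $z$, and a compact neighbourhood $C\subset\R^n$ of this point. The sheaf $\F'=\F|_{\R^n}\otimes k_C$ has compact support. For $\varepsilon$ small, $B(z,\varepsilon)$ lies over the interior of $C$, where $SS(\F)$ and $SS(\F')$ agree. Any $\varphi\in\Ham_c(B(z,\varepsilon))$ preserves $B(z,\varepsilon)$, so for $\eta<\varepsilon$
$$\varphi(SS(\F))\cap B(z,\eta)=\varphi(SS(\F'))\cap B(z,\eta).$$
Theorem~\ref{thm:local}, applied to $\F'$ and $B(z,\eta)$, gives a $\delta>0$ such that $\gamma(\varphi)\geq\delta$ whenever this set is empty.
\end{proof}

\section{Comments and a question}

No constructibility or finiteness assumption on $\F$ was needed, and points of the zero section are treated like all others. The only passages to a limit are (a) and (b). They concern the cohomology of a fixed sheaf and take place before $\varphi$ is chosen.

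The sheaf and the generating function are brought together when we tensor the factorization $k_{U'}\to\A_O\to k_U$ with $\G$. This is why the same field has to be used on both sides.

\begin{Question}
Does Theorem~\ref{thm:main} remain true if $\gamma$ is computed over a field whose characteristic differs from that of the coefficients of $\F$?
\end{Question}

\appendix
\section{The norm defined by sheaf kernels}\label{app}

This appendix is not used above. Let $N$ be closed and connected, and let $T_c$ be the translation by $c$ in the last variable of $N\times N\times\R$. The second definition of $\gamma$ mentioned in Remark~\ref{rem:defs} starts from the kernels $\K_\varphi\in D^b(N\times N\times\R)$ which \cite{GKS} attaches to (an isotopy ending at) $\varphi\in\Ham_c(T^*N)$. They have the following properties.
\begin{itemize}
\item[(K1)] $\K_{\id}=k_{\Delta_N\times[0,+\infty[}$, and $\K_\varphi\simeq\K_{\id}$ outside a compact set.
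\item[(K2)] Let $(x,y,t;p,p',\tau)\in SS(\K_\varphi)$. If $\tau=1$, then $\varphi(x,-p)=(y,p')$. If $\tau=0$ and $p'=0$, then $p=0$.
\item[(K3)] Let $\circledast$ denote composition in $N$ combined with convolution in $\R$. Then $\K_{\id}$ acts as a unit on these kernels, and $\K_{\varphi^{-1}}\circledast\K_\varphi\simeq\K_{\id}$.
\end{itemize}
The norm, which we write $\gamma_{\K}(\varphi)$, is the infimum of the sums $a+b$ for which there are morphisms
$$u\colon\K_{\id}\to T_{a*}\K_\varphi,\qquad u'\colon\K_{\id}\to T_{b*}\K_{\varphi^{-1}}$$
equal to the identity for $t\gg0$. The factorization of Section~\ref{sec:perturb} is essentially built into this definition, and the rest of the argument applies with no restriction on the support of $\varphi$.

\begin{thm}
Let $\F\in D^b(N)$ and let $B\subset T^*N$ be an open set meeting $SS(\F)$. There exists $\delta>0$ such that $\varphi(SS(\F))\cap B\neq\emptyset$ for every $\varphi\in\Ham_c(T^*N)$ with $\gamma_{\K}(\varphi)<\delta$.
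\end{thm}

\begin{proof}
Take $f,x_0$ satisfying \eqref{eq:test} with $(x_0,df(x_0))\in B$, and $V$ as in Lemma~\ref{lem:bump}. Take a smooth $\chi\geq0$ supported in $V$, with $\chi(x_0)>0$, such that $(y,df(y)-s\,d\chi(y))\in B$ for $y\in\supp(\chi)$ and $0\leq s\leq1$. By Lemmas~\ref{lem:bump} and~\ref{lem:cone}, there is a $\delta>0$ such that
$$\G=\F\boxtimes k_{\hoi},\qquad g(y,s)=f(y)-s\chi(y)+\delta(s-1)$$
form a $\delta$-persistent pair. As $\G$ has compact support and $H^*(N\times\R;\G)=0$, this means that for some $c$ the restriction
$$\rho\colon H^*(\{g\leq c\};\G)\to H^*(\{g\leq c-\delta\};\G)$$
is non-zero.

Let $u,u'$ be as above, with $a+b<\delta$. The cone $\C$ of $u'$ has compact support. By (K1) and (K3), $\C\circledast\K_\varphi$ agrees for $t\gg0$ with $\C\circledast\K_{\id}\simeq\C$, so it vanishes there. Thus $v=u'\circledast\K_\varphi\colon\K_\varphi\to T_{b*}\K_{\id}$ is an isomorphism for $t\gg0$, and
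$$T_{a*}(v)\circ u\colon k_{\Delta_N\times[0,+\infty[}\to k_{\Delta_N\times[a+b,+\infty[}$$
is non-zero. Hence $a+b\geq0$, and this morphism is a non-zero multiple of the restriction. It follows that the restriction $\K_{\id}\to T_{\delta*}\K_{\id}$ factors through $T_{a*}\K_\varphi$.

Set $W(x,y,t,s)=t+g(y,s)$ and $q(x,y,t)=x$, and consider the functor
$$\Phi(\K)=H^*\big(\{W\leq c\};\,(q^{-1}\F\otimes\K)\boxtimes k_{\hoi}\big).$$
Projecting along the compact intervals $\theta\leq t\leq c-g(y,s)$ identifies $\Phi(T_{\theta*}\K_{\id})$ with $H^*(\{g\leq c-\theta\};\G)$. Under this identification $\Phi$ sends $\K_{\id}\to T_{\delta*}\K_{\id}$ to $\rho$. Therefore $\Phi(T_{a*}\K_\varphi)\neq0$.

By (K1), $W$ is proper and bounded below on the support of the sheaf $(q^{-1}\F\otimes T_{a*}\K_\varphi)\boxtimes k_{\hoi}$. By Proposition~\ref{prop:morse}, the covector
$$dW=\big(0,\ df(y)-s\,d\chi(y),\ 1,\ \delta-\chi(y)\big)$$
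lies in its singular support at some point. Recall that $SS(\F_1\otimes\F_2)\subset SS(\F_1)+SS(\F_2)$ when $SS(\F_1)\cap-SS(\F_2)$ is contained in the zero section (\cite[Prop.~5.4.14]{KS}). This applies to $q^{-1}\F\otimes T_{a*}\K_\varphi$ by the second half of (K2). With \eqref{eq:interval}, \eqref{eq:box} and the first half of (K2), we find $(x,p)\in SS(\F)$ such that
$$\varphi(x,p)=(y,\,df(y)-s\,d\chi(y)),\qquad 0\leq s\leq1,\qquad\chi(y)\geq\delta .$$
So $\varphi(x,p)\in B$.
\end{proof}

\end{document}
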